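# Type I error rate control with an estimated set of true nulls: the exact price under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resampling procedures adapt to the dependence between tests. Their finite-sample guarantees require calibration on a set that contains all the true null hypotheses with high probability. We show that it is enough to keep each true null with high probability, one at a time. Calibrating the min-$p$ procedure at level $\alpha$ on the hypotheses with $p_i>\lambda$ gives a family-wise error rate of at most
$$\alpha+\lambda+\sqrt{2\alpha\lambda},$$
for any number of hypotheses and any dependence. The same inequality handles the $k$-FWER, the false discovery proportion (FDP) and the false discovery rate (FDR). For the $k$-FWER the bound is sharp, and no procedure that matches the oracle whenever the false nulls have $p$-values at most $\lambda$ has a smaller worst-case error. We also prove that the streamlined step-down algorithm of Romano and Wolf can have a $k$-FWER arbitrarily close to one, that their exact algorithm is NP-hard, and that a slack in $k$ repairs the former.

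**Keywords:** multiple testing, adaptive procedure, resampling, arbitrary dependence, family-wise error, false discovery proportion.

## 1 Introduction

### 1.1 Two kinds of adaptivity

A multiple testing procedure can gain power by learning the joint law of the null $p$-values, or by learning the set $\mathcal H_0$ of true nulls. Resampling achieves the first [20]. Under independence, the second is achieved by setting aside the $p$-values below a cut-off $\lambda$ [7, 17, 18].

Doing both is delicate. A resampled critical value depends on which coordinates are resampled, and the nulls that fall below $\lambda$ are precisely those involved in the errors. Finite-sample methods therefore set hypotheses aside only with simultaneous confidence. When a few errors are tolerated, they then search for the worst possible location of these errors.

The survey of Roquain [16] records three related difficulties.

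- The step-down $k$-FWER algorithm requires a search over subsets, and its fast version is justified only when the false nulls have zero $p$-values (Section 6.1 there).
- Adaptive FDR control under arbitrary dependence is very conservative (Section 3.4).
- Dependence-adaptive FDP control was available only under strong assumptions (Section 6.4).

We show that neither simultaneous confidence nor the search is needed, and we compute what it costs to drop them.

### 1.2 Setting

Let $\mathcal H=\{1,\dots,m\}$ and let $p=(p_i)_{i\in\mathcal H}$ be the $p$-values. A *reference law* is a probability measure $\nu$ on $[0,1]^m$, possibly data-dependent, whose marginal $\nu_0$ on the coordinates in $\mathcal H_0$ satisfies
$$\text{conditionally on }\nu_0,\quad (p_i)_{i\in\mathcal H_0}\sim\nu_0.\tag{Ref}$$
This is our only assumption. In particular, the false null $p$-values may depend on the true ones in any way.

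**Example 1.1 (Known noise).** If $X\sim\mathcal N(\mu,\Sigma)$ with $\Sigma$ known and the nulls are $\mu_i=0$, take for $\nu$ the law of $p$ when $\mu=0$.

**Example 1.2 (Permutations or sign flips).** Suppose that a finite group acts on the data, and that it preserves the joint law of the part used by the true nulls. Let $p^1=p$, and let $p^2,\dots,p^B$ be recomputed after independent uniform transformations. The restrictions of these vectors to $\mathcal H_0$ are exchangeable, so their empirical measure satisfies (Ref). This is the usual framework of [9, 20].

Fix $\lambda\in(0,1)$. For $q\in[0,1]^m$, define the coordinates *set aside* by
$$D(q)=\{i:F_i(q_i)\le\lambda\},$$
where $F_i$ is the distribution function of the $i$th marginal of $\nu$. If $F_i(u)\le u$ for all $i$ and $u$, we may instead use $D(q)=\{i:q_i\le\lambda\}$. In both cases,
$$\nu\big(q:\ i\in D(q)\big)\le\lambda\qquad\text{for every }i,\tag{1}$$
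and $D(q)\cap\mathcal H_0$ is determined by $\nu_0$ and $(q_i)_{i\in\mathcal H_0}$. Our estimate of $\mathcal H_0$ is
$$\widehat{\mathcal H}=\mathcal H\setminus D(p).$$
It typically misses many true nulls.

For $\mathcal C\subset\mathcal H$, put $N_{\mathcal C}(q,t)=|\{i\in\mathcal C:q_i\le t\}|$. The number of false discoveries at threshold $t$ is $V(t)=N_{\mathcal H_0}(p,t)$.

### 1.3 The plug-in procedure

Fix $\alpha\in(0,1)$ and $k\ge1$. With $\sup\emptyset=0$, let
$$t_{\mathcal C}=\sup\{t\in[0,1]:\nu(N_{\mathcal C}(q,t)\ge k)\le\alpha\},\qquad R_{\mathcal C}=\{i:p_i<t_{\mathcal C}\}.\tag{2}$$
The *oracle* $R_{\mathcal H_0}$ makes $k$ or more false rejections with probability at most $\alpha$. Note that $t_{\mathcal C}$ is nonincreasing in $\mathcal C$.

**Algorithm 1.3 (Plug-in procedure).**
- Step 1: compute $\widehat{\mathcal H}$.
- Step 2: reject $R_{\widehat{\mathcal H}}$.

Our results are expressed through the function
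$$\Psi(\alpha,\delta)=\alpha+\delta+\sqrt{2\alpha\delta}.$$
We prove that, for every integer $r\ge0$, the worst-case probability that Algorithm 1.3 makes $k+r$ or more false rejections is exactly
$$\min\Big\{1,\ \Psi\Big(\alpha,\ \lambda\,\frac{k+r}{r+1}\Big)\Big\}.\tag{3}$$
The worst case is taken over all $m$ and all models satisfying (Ref).

To obtain a prescribed level $\bar\alpha>\delta$, solve $\Psi(\alpha,\delta)=\bar\alpha$, which gives $\alpha=(\sqrt{\bar\alpha-\delta/2}-\sqrt{\delta/2})^2$. For instance, with $k=1$, $\lambda=10^{-4}$ and $\alpha=0.0468$, the FWER is at most $0.05$, however large $m$ is.

### 1.4 Earlier work and overview

Meinshausen [11], Hemerik, Solari and Goeman [9] and Blanchard, Neuvial and Roquain [3] constructed dependence-adaptive FDP bounds. The step-down method of [3] removes only hypotheses rejected with family-wise confidence. The iterative method of [9] removes more, but maximizes over exponentially many subsets, as does the $k$-FWER algorithm of [15]. The fast substitutes in [9, 15] are supported by simulations or asymptotics.

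Two-step methods for moment inequalities [5, 14] correct their first step for multiplicity. Asymptotic equivalence of the Westfall–Young procedure with an oracle is proved in [12] under sparsity and block independence. Adaptive FDR control under arbitrary dependence, with a constant-factor loss, is obtained in [4] through Markov's inequality. To our knowledge, the validity of an uncorrected first step in the generality of (Ref) is new, and so is (3).

Our proof counts pairs of samples in two ways. In this respect it is indebted to the analysis of the jackknife+ [1].

Section 2 proves the general inequality. Sections 3, 4 and 5 treat the $k$-FWER, the FDP and the FDR.

## 2 Key concepts and tools

### 2.1 Losses

Let $T\subset[0,1]$ be a finite set of thresholds. Let $\theta\in\{0,\dots,Q\}$ index a family of increasingly liberal procedures.

A *loss* is a fixed function $\ell(\theta,t,n)\in[0,1]$, defined for $t\in T$ and $n\in\{0,\dots,m\}$, that is nondecreasing in $\theta$ and in $n$ and vanishes when $\theta=0$ or $n=0$. For a function $N$ on $T$, put
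$$L_\theta(N)=\max_{t\in T}\ell(\theta,t,N(t)).$$
Each error rate below is bounded by $\mathbb E L_\theta(V)$ for a suitable loss. Calibration on a set $\mathcal C$ means choosing
$$\theta_{\mathcal C}=\max\Big\{\theta:\int L_\theta(N_{\mathcal C}(q,\cdot))\,\nu(dq)\le\alpha\Big\}.$$

### 2.2 Completed counts

Fix $\delta\in(0,1)$. For $S\subset\mathcal H$, let
$$h(S)=\min\{j\in\mathbb N:\nu(|S\cap D(q)|>j)\le\delta\}.$$
This is an upper quantile of the number of elements of $S$ that are set aside. An *allowance* is a function $a(n,E)$, which may depend on $\nu$, such that
$$a(|S|,E)\ge h(S)\qquad\text{whenever }\emptyset\ne S\subset E\subset\mathcal H.$$
Here are three allowances. Their minimum is also one.

- **(A1)** $a(n,E)=\lceil\lambda n/\delta\rceil-1$, by (1) and Markov's inequality.
- **(A2)** $a(n,E)=h(E)$, because $h$ is nondecreasing.
- **(A3)** $a(n,E)=\lambda n+\sqrt{\Lambda_E\,n/\delta}$, by (1) and Chebyshev's inequality. Here $\Lambda_E$ is the largest eigenvalue of the covariance matrix of $(\mathbf 1\{i\in D(q)\})_{i\in E}$ under $\nu$.

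Given $q$ and $t$, write $E=\{i:q_i\le t\}$. The *completed count* $\widehat N(q,t)$ is the largest $n\in\{1,\dots,|E|\}$ such that
$$n\le|E\cap\widehat{\mathcal H}|+a(n,E),$$
and it is zero if there is no such $n$. We calibrate with these counts:
$$\widehat\theta=\max\Big\{\theta:\int L_\theta(\widehat N(q,\cdot))\,\nu(dq)\le\alpha\Big\}.\tag{4}$$
In Example 1.2, with any of (A1)–(A3), this takes time polynomial in $m$, $B$, $|T|$ and $Q$.

### 2.3 The main inequality

We now bound $\mathbb E L_{\widehat\theta}(V)$. The idea is that an error in a reference sample is certified by a single set of true nulls. The observed sample is unlikely to set aside too much of that particular set. No union bound over hypotheses or thresholds is therefore required.

**Step 1: removing the false nulls.** For $x,y\in[0,1]^{\mathcal H_0}$, let $W(y,t)=\{i\in\mathcal H_0:y_i\le t\}$. Write $D(x)$ for the true nulls set aside by $x$, and define
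$$N^\circ(x,y,t)=|W(y,t)|\ \mathbf 1\big\{|W(y,t)\cap D(x)|\le h(W(y,t))\big\}.$$
Let $x$ and $y$ be the restrictions of $p$ and $q$ to $\mathcal H_0$. Suppose that $n=N^\circ(x,y,t)\ge1$. Then $W=W(y,t)$ is a subset of $E$ of size $n$, and
$$n=|W\cap\widehat{\mathcal H}|+|W\cap D(x)|\le|E\cap\widehat{\mathcal H}|+a(n,E).$$
Thus $\widehat N(q,t)\ge N^\circ(x,y,t)$ in all cases. Consequently,
$$\widehat\theta\le\theta^\circ(x):=\max\Big\{\theta:\int L_\theta(N^\circ(x,y,\cdot))\,\nu_0(dy)\le\alpha\Big\}.$$
The right-hand side depends only on $x$ and $\nu_0$. By (Ref), it suffices to fix $\nu_0$ and to bound
$$z=\int L_{\theta^\circ(x)}(|W(x,\cdot)|)\,\nu_0(dx).$$

**Step 2: one certificate for each error.** Let $\rho$ be the law of $\omega=(x,u,v)$, where $x\sim\nu_0$ and $u,v$ are uniform on $(0,1)$, all three independent. Put
$$\sigma(\omega)=\min\{\theta:L_\theta(|W(x,\cdot)|)\ge u\},\qquad\mathcal B=\{\omega:\sigma(\omega)\le\theta^\circ(x)\},$$
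with $\min\emptyset=\infty$. Monotonicity in $\theta$ gives $\rho(\mathcal B)=z$.

For $\omega\in\mathcal B$, let $\tau(\omega)$ be the smallest $t\in T$ with $\ell(\sigma(\omega),t,|W(x,t)|)\ge u$. The *certificate* of $\omega$ is the set $S(\omega)=W(x,\tau(\omega))$. We say that $\omega=(x,u,v)$ *spoils* $\omega'=(x',u',v')\in\mathcal B$ if
$$|S(\omega')\cap D(x)|>h(S(\omega')).$$
By the definition of $h$,
$$\rho(\omega:\omega\text{ spoils }\omega')\le\delta\qquad\text{for every }\omega'\in\mathcal B.\tag{5}$$

Next let $\omega,\omega'\in\mathcal B$, with $\sigma(\omega')\le\sigma(\omega)$, and suppose that $\omega$ does not spoil $\omega'$. Then $N^\circ(x,x',\tau(\omega'))=|S(\omega')|$ and $\sigma(\omega')\le\theta^\circ(x)$. Hence
$$L_{\theta^\circ(x)}(N^\circ(x,x',\cdot))\ge\ell\big(\sigma(\omega'),\tau(\omega'),|S(\omega')|\big)\ge u'.$$
Integrating in $(x',u')$ and using the definition of $\theta^\circ(x)$, we get, for every $\omega\in\mathcal B$,
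$$\rho\big(\omega'\in\mathcal B:\ \sigma(\omega')\le\sigma(\omega),\ \omega\text{ does not spoil }\omega'\big)\le\alpha.\tag{6}$$

**Step 3: counting pairs.** Order $\mathcal B$ by $\kappa(\omega)=\sigma(\omega)+v$. This variable has no atoms, and $\kappa(\omega')\le\kappa(\omega)$ implies $\sigma(\omega')\le\sigma(\omega)$. The rank
$$G(\omega)=\rho(\omega'\in\mathcal B:\kappa(\omega')\le\kappa(\omega))$$
therefore maps the restriction of $\rho$ to $\mathcal B$ onto Lebesgue measure on $[0,z]$.

Let $\Pi$ be the $\rho\otimes\rho$-measure of the pairs $(\omega,\omega')\in\mathcal B^2$ such that $\kappa(\omega')\le\kappa(\omega)$ and $\omega$ spoils $\omega'$.

- For fixed $\omega$, the set of such $\omega'$ has measure at least $(G(\omega)-\alpha)_+$, by (6).
- For fixed $\omega'$, the set of such $\omega$ has measure at most $\min\{\delta,z-G(\omega')\}$, by (5).

By Fubini's theorem,
$$\int_0^z(g-\alpha)_+\,dg\ \le\ \Pi\ \le\ \int_0^z\min\{\delta,z-g\}\,dg.$$
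If $z>\alpha+\delta$, this reads $(z-\alpha)^2\le2\delta z-\delta^2$, that is, $(z-\alpha-\delta)^2\le2\alpha\delta$. In every case $z\le\Psi(\alpha,\delta)$. We have proved our main result.

**Theorem 2.1.** *Assume (Ref). For every loss, every allowance and all $\alpha,\lambda,\delta\in(0,1)$, the index $\widehat\theta$ defined by (4) satisfies*
$$\mathbb E\,L_{\widehat\theta}(V)\le\alpha+\delta+\sqrt{2\alpha\delta}.$$

### 2.4 Calibrating directly on $\widehat{\mathcal H}$

Let $\eta\in(0,1]$, and define $\langle0\rangle=0$ and
$$\langle n\rangle=n-\lceil\eta n\rceil+1=\lfloor(1-\eta)n\rfloor+1\qquad(n\ge1).$$
This function is nondecreasing, and $(1-\eta)n\le\langle n\rangle\le n$.

Suppose that $\delta=\lambda/\eta<1$, and use (A1). The inequality defining the completed count becomes $\langle n\rangle\le|E\cap\widehat{\mathcal H}|$. Therefore $\langle\widehat N\rangle\le N_{\widehat{\mathcal H}}$.

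Now apply Theorem 2.1 to the loss $\ell(\theta,t,\langle n\rangle)$. For this loss, (4) gives an index at least as large as $\theta_{\widehat{\mathcal H}}$. This yields the following statement, which is trivial when $\lambda/\eta\ge1$.

**Corollary 2.2.** *Under (Ref), for every loss and every $\eta\in(0,1]$,*
$$\mathbb E\,L_{\theta_{\widehat{\mathcal H}}}(\langle V\rangle)\le\Psi(\alpha,\lambda/\eta).$$

If every false null is set aside, then $\widehat{\mathcal H}\subset\mathcal H_0$ and $\theta_{\widehat{\mathcal H}}\ge\theta_{\mathcal H_0}$. The plug-in calibration is then at least as liberal as the oracle.

## 3 $k$-FWER control

### 3.1 The plug-in procedure

Take $T=\{t_1<\dots<t_Q\}$ and $\ell(\theta,t,n)=\mathbf 1\{n\ge k,\ t\le t_\theta\}$ for $\theta\ge1$. For $\eta=(r+1)/(k+r)$ we have $\langle k+r\rangle=k$. Corollary 2.2 thus bounds the probability of $k+r$ or more false rejections at the calibrated threshold in $T$.

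Let $T$ run through the dyadic grids of $[0,1]$. The corresponding error events increase, and their union contains $\{|R_{\widehat{\mathcal H}}\cap\mathcal H_0|\ge k+r\}$. This gives the upper bound in (3).

**Theorem 3.1.** *Under (Ref), for all $k\ge1$ and $r\ge0$,*
$$\mathbb P\big(|R_{\widehat{\mathcal H}}\cap\mathcal H_0|\ge k+r\big)\le\Psi\Big(\alpha,\lambda\frac{k+r}{r+1}\Big).$$
*In particular, for $k=1$ the FWER is at most $\alpha+\lambda+\sqrt{2\alpha\lambda}$.*

### 3.2 The price cannot be lowered

Say that a procedure $R$ *matches the oracle at cut-off $\lambda$* if, for every $\mathcal C$,
$$R\supset R_{\mathcal C}\qquad\text{whenever }\mathcal H\setminus\mathcal C\subset D(p).$$
In words, whichever nulls are true, $R$ makes all the discoveries of the oracle as soon as each false null is individually significant at level $\lambda$. Algorithm 1.3 has this property. Taking $\mathcal C=\widehat{\mathcal H}$ shows that every other procedure with this property contains it. A lower bound for Algorithm 1.3 therefore applies to all of them.

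Put $\delta=\lambda(k+r)/(r+1)$. Choose $\alpha'\in(0,\alpha)$ and $\delta'\in(0,\delta)$ such that $z=\Psi(\alpha',\delta')$ is less than one and as close as desired to $\min\{1,\Psi(\alpha,\delta)\}$. Let
$$M=\alpha'+\sqrt{2\alpha'\delta'},\qquad g(c)=\int_{\max(c,\alpha')}^M\Big(1-\frac{\alpha'}u\Big)du\quad(0\le c\le M).$$
Then $z=M+\delta'$, and
$$g(c)\le\frac{(M-\alpha')^2}{2\alpha'}=\delta',\qquad\int_0^Mg(c)\,dc=\frac{(M-\alpha')^2}2=\alpha'\delta'.$$
Define $w:[0,1]^2\to[0,1]$ by
$$w(u,c)=\begin{cases}1-\alpha'/u,&\alpha'<u\le M,\ c\le u,\\ 1-g(c)/\delta',&M<u\le z,\ c\le M,\\ 1,&M<c\le u\le z,\\ 0,&\text{otherwise.}\end{cases}$$
The preceding relations give
$$\int_0^1w(u,c)\,du\le\delta'\quad\text{for all }c,\qquad\int_0^u(1-w(u,c))\,dc\le\alpha'\quad\text{for all }u\le z.\tag{7}$$

For a large integer $J$, let $w_{jl}$ be the average of $w$ over the square $(\frac{j-1}J,\frac jJ]\times(\frac{l-1}J,\frac lJ]$. Choose $\lambda/2\le v_1<\dots<v_J<\lambda$. We take $J$ blocks of $k+r$ hypotheses, all true, and generate $p$ as follows.

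1. Draw $j$ uniformly in $\{1,\dots,J\}$, and give every coordinate of block $j$ the value $v_j$.
2. Given $j$, mark each block $l\ne j$ independently with probability $w_{jl}$.
3. In each marked block, give the value $\lambda$ to $r+1$ coordinates chosen uniformly.
4. Give the value $1$ to all remaining coordinates.

Let $\nu$ be the law of this vector. For $J$ large, (7) gives
$$\mathbb P(p_i<\lambda)=\frac1J\le\frac\lambda2,\qquad\mathbb P(p_i\le\lambda)\le\frac1J+\delta'\frac{r+1}{k+r}\le\lambda.$$
So the $p_i$ are valid $p$-values, and both definitions of $D$ give $\widehat{\mathcal H}=\{i:p_i=1\}$.

Condition on a value $j\le zJ$. The set $\widehat{\mathcal H}$ contains no element of block $j$, and only $k-1$ elements of each marked block. For $t$ slightly larger than $v_j$, it follows that
$$\nu\big(N_{\widehat{\mathcal H}}(q,t)\ge k\big)=\frac1J\,\big|\{l<j:\ l\text{ is unmarked}\}\big|.$$
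By (7), the right-hand side has conditional mean at most $\alpha'$. Its conditional variance is at most $1/(4J)$. It is therefore at most $\alpha$ with probability tending to one, uniformly in $j\le zJ$.

On that event $t_{\widehat{\mathcal H}}>v_j$, and all $k+r$ hypotheses of block $j$ are rejected. Letting $J\to\infty$ proves the following result.

**Theorem 3.2.** *Fix $\alpha,\lambda\in(0,1)$, $k\ge1$, $r\ge0$ and $\varepsilon>0$. There is a known joint law of valid $p$-values, with all nulls true, under which every procedure that matches the oracle at cut-off $\lambda$ makes at least $k+r$ false rejections with probability at least*
$$\min\Big\{1,\Psi\Big(\alpha,\lambda\frac{k+r}{r+1}\Big)\Big\}-\varepsilon.$$

This establishes (3), and shows that the constant in Theorem 2.1 is optimal. It also shows that the slack $r$ is indispensable for large $k$: if $r=0$ and $k\lambda\ge1$, the worst-case error is one.

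### 3.3 The streamlined step-down method

The step-down algorithms of [15] first reject $R_{\mathcal H}$. As long as the current rejection set $R$ has at least $k$ elements, they add the hypotheses with
$$p_i<\min_I\ t_{(\mathcal H\setminus R)\cup I},$$
and they stop when nothing is added. The *generic* algorithm takes the minimum over all $I\subset R$ of size $k-1$, and it controls the $k$-FWER. The *streamlined* algorithm uses only the $k-1$ least significant elements of $R$.

Call such an algorithm *capped* if it may reject only elements of $D(p)$. At every step of a capped algorithm, $\mathcal H\setminus R$ contains $\widehat{\mathcal H}$. Every threshold used is thus at most $t_{\widehat{\mathcal H}}$, and Theorem 3.1 applies.

**Corollary 3.3.** *Under (Ref), the capped streamlined algorithm makes $k+r$ or more false rejections with probability at most $\Psi(\alpha,\lambda(k+r)/(r+1))$. The same holds for any other choice of the sets $I$, including $I=\emptyset$.*

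One cannot strengthen this to $k$-FWER control at level $\alpha$. Choose a small $t_0>0$ such that $t'=t_0(1+t_0/2)<\min(\alpha,\lambda)$, and let $k=\lceil nt_0\rceil$. Consider one-sided Gaussian tests with

- $n$ independent standard normal null statistics;
- $J\ge k$ non-null statistics $X_j=j/\sqrt J+Z$, where $Z$ is another independent standard normal variable.

Under the reference law of Example 1.1, the last $J$ $p$-values all equal one uniform variable. If $\mathcal C$ contains $n_{\mathcal C}$ true nulls, then
$$\mathbb P(\mathrm{Bin}(n_{\mathcal C},t)\ge k)\le\nu(N_{\mathcal C}(q,t)\ge k)\le\mathbb P(\mathrm{Bin}(n_{\mathcal C},t)\ge k)+t.\tag{8}$$
The first threshold $t_{\mathcal H}$ does not depend on $J$. By (8) and the law of large numbers, it tends to $t_0$ as $n\to\infty$. With probability tending to one, the first step therefore rejects at least $3nt_0/4$ true nulls.

Now fix $n$ and let $J\to\infty$. Almost surely, some interval just below $t_{\mathcal H}$ contains no null $p$-value. On the event $\overline\Phi(Z)>t_{\mathcal H}$, which has probability $1-t_{\mathcal H}$, this interval eventually contains at least $k$ non-null $p$-values. The streamlined set $I$ then consists of false nulls only.

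On the intersection of these events, the second step uses a set $\mathcal C$ with $n_{\mathcal C}\le n(1-3t_0/4)$. Since $(1-3t_0/4)\,t'<t_0$, (8) gives $t_{\mathcal C}\ge t'$ for $n$ large. The number of null $p$-values below $t'$ is $n(t'+o_{\mathbb P}(1))$, which exceeds $k$.

Letting $J\to\infty$ and then $n\to\infty$, the lower limit of the $k$-FWER is at least $1-t_0$. Since $t_0$ can be arbitrarily small, we obtain a negative answer to the question left open in [16, Section 6.1].

**Proposition 3.4.** *For all $\alpha,\lambda,\varepsilon\in(0,1)$, there are an integer $k$ and a Gaussian model with known nonnegative correlations in which the streamlined algorithm, capped or not, has a $k$-FWER of at least $1-\varepsilon$.*

### 3.4 Complexity of the generic method

Fix a rational $\alpha\in(0,1)$. We reduce the clique problem, which is NP-complete [10], to running the generic algorithm.

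Take a graph with vertex set $\mathcal V$ and $e$ edges, and a clique size $s\ge2$. We may assume that $|\mathcal V|>s$ and $e\ge\binom s2$. Put $k=s+1$. The hypotheses are indexed by $\mathcal V\cup\mathcal A$, where $\mathcal A$ is a further set of size $s-1$.

Choose $B=O(e)$ such that $\lfloor\alpha B\rfloor\ge\binom s2$ and $B-\lfloor\alpha B\rfloor\ge e+1$. Put $x=\lfloor\alpha B\rfloor-\binom s2$. Let $\nu$ be uniform on the following $B$ vectors:

- the observed vector, equal to $1/8$ on $\mathcal V$ and to $1/2$ on $\mathcal A$;
- one vector for each edge, equal to $1/4$ on its two endpoints and on $\mathcal A$, and to $1$ elsewhere;
- $x$ vectors identically equal to $1/4$;
- $B-1-e-x$ vectors identically equal to $1$.

Then $t_{\mathcal H}=1/4$, and the first step rejects $\mathcal V$. Let $I\subset\mathcal V$ have size $s$ and span $e(I)$ edges. For $1/2\le t<1$,
$$\nu(N_{\mathcal A\cup I}(q,t)\ge k)=\frac{1+x+e(I)}B.$$
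This is at most $\alpha$ exactly when $e(I)<\binom s2$. Hence $\mathcal A$ is rejected if and only if the graph has no clique of size $s$.

**Proposition 3.5.** *When $k$ is part of the input and $\nu$ is given as a list of vectors, computing the output of the generic step-down algorithm is NP-hard.*

### 3.5 Gain in power

The gain over step-down methods can be complete. Consider one-sided tests in Example 1.1, with $\Sigma$ a correlation matrix, $k=1$ and $\lambda=1/\log m$. Suppose that $|\mathcal H_0|\le m^\beta$ and that every false null has mean $\sqrt{2s\log m}$, where
$$\max(\beta,1/2)<s<1.$$

Since $\overline\Phi^{-1}(\lambda)=o(\sqrt{\log m})$, we have $\mathbb E|\widehat{\mathcal H}|\le m^\beta+m^{1-s+o(1)}$. Choose $s'$ with $\max(\beta,1-s)<s'<s$. By Markov's inequality and the union bound, $t_{\widehat{\mathcal H}}\ge\alpha m^{-s'}$ with probability tending to one. Each false null has a $p$-value below this threshold with probability tending to one.

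In contrast, take $\Sigma=I$. Whenever $|\mathcal C|\ge m/2$, we have $t_{\mathcal C}\le c/m$ with $c=-2\log(1-\alpha)$. Since $s<1$, only $o_{\mathbb P}(m)$ $p$-values lie below $c/m$. By induction on its steps, the step-down algorithm never goes beyond this threshold, with probability tending to one.

**Proposition 3.6.** *In this setting, for every sequence of correlation matrices, Algorithm 1.3 has a FWER of at most $\alpha+o(1)$ and rejects a proportion $1-o_{\mathbb P}(1)$ of the false nulls. For $\Sigma=I$, the step-down min-$p$ procedure rejects a proportion $o_{\mathbb P}(1)$ of them.*

## 4 FDP control

### 4.1 Simultaneous bounds

As in [3, 9], fix nonnegative envelopes $b_\theta(t)$, nonincreasing in $\theta$, with $b_0\ge m$. Use the loss $\ell(\theta,t,n)=\mathbf 1\{n>b_\theta(t)\}$. Theorem 2.1 and Corollary 2.2 then give the following.

**Theorem 4.1.** *Assume (Ref).*

1. *With probability at least $1-\Psi(\alpha,\delta)$, we have $V(t)\le b_{\widehat\theta}(t)$ for all $t\in T$.*
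2. *For $\eta\in(0,1)$, with probability at least $1-\Psi(\alpha,\lambda/\eta)$, we have $V(t)\le b_{\theta_{\widehat{\mathcal H}}}(t)/(1-\eta)$ for all $t\in T$.*

To control the FDP at $\gamma$, use the largest $t\in T$ for which the chosen bound is at most $\gamma N_{\mathcal H}(p,t)$. Reject nothing if there is no such $t$. The probability that the FDP exceeds $\gamma$ is then at most the corresponding value of $\Psi$.

When all false nulls are set aside, the second bound is at most the oracle envelope divided by $1-\eta$.

### 4.2 A fixed cut-off

Allowance (A1) is informative only when $\lambda\le\delta$. Allowance (A3) permits a large cut-off, such as $\lambda=1/2$, and uses $\nu$ to decide how far it can be trusted.

Let $t_1=\min T>0$. Take the envelopes $b(t)=ct$, with $c\in\{0,\dots,\lceil m/t_1\rceil\}$ in decreasing order. Let $\widehat c$ be the slope selected by (4) with (A3).

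Suppose that $\nu$ has uniform marginals. Let $\Lambda$ bound the eigenvalues of the covariance matrices of $(\mathbf 1\{q_i\le u\})_{i\le m}$ under $\nu$, for $u\in T\cup\{\lambda\}$. By the definition of the completed count,
$$(1-\lambda)\widehat N(q,t)\le N_{\widehat{\mathcal H}}(q,t)+\sqrt{\Lambda m/\delta}.$$
By Chebyshev's inequality, with $\nu$-probability at least $1-\alpha$,
$$N_{\widehat{\mathcal H}}(q,t)\le|\widehat{\mathcal H}|\,t+\sqrt{|T|\Lambda m/\alpha}\qquad\text{for all }t\in T.$$
Combining the two inequalities gives the next bound.

**Proposition 4.2.** *Under these assumptions,*
$$\widehat c\ \le\ \frac{|\widehat{\mathcal H}|}{1-\lambda}+1+\frac{\sqrt{\Lambda m}}{(1-\lambda)t_1}\Big(\sqrt{|T|/\alpha}+\delta^{-1/2}\Big).$$

The first term is the usual estimator of $|\mathcal H_0|$ [17, 18]. If $T$ is fixed, $\Lambda=o(m)$ and $\delta\to0$ slowly enough, the other terms are $o(m)$. The envelope is then asymptotically no larger than the point estimate of $V(t)$ used under independence. Its finite-sample validity does not depend on the size of $\Lambda$.

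## 5 FDR control

Consider step-up procedures with critical values $t_{\theta,l}$, $1\le l\le m$, that are nondecreasing in $\theta\ge1$ and in $l$. The index $\theta=0$ rejects nothing. Let $T$ contain all these values, and put
$$\ell(\theta,t,n)=\max\{\min(1,n/l):\ t\le t_{\theta,l}\},\qquad\max\emptyset=0.$$
If the procedure makes $l\ge1$ rejections, its FDP equals $V(t_{\theta,l})/l$. Hence
$$\mathrm{FDP}\le L_\theta(V)\le\frac{L_\theta(\langle V\rangle)}{1-\eta}.$$
The first inequality is the device underlying the FDR-linking theorem of Su [19]. Our two general bounds now apply.

**Theorem 5.1.** *Under (Ref), the step-up procedure with index $\widehat\theta$ has an FDR of at most $\Psi(\alpha,\delta)$. For $\eta\in(0,1)$, the procedure with any index at most $\theta_{\widehat{\mathcal H}}$ has an FDR of at most $\Psi(\alpha,\lambda/\eta)/(1-\eta)$.*

**Remark 5.2 (Unknown dependence).** The reference law need not be known. Suppose only that the null $p$-values are valid, and use $\widehat{\mathcal H}=\{i:p_i>\lambda\}$. Let $\nu$ be the true law of the null $p$-values, completed by ones. Put $c_m=\sum_{l\le m}1/l$.

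For critical values $\xi l$,
$$\max_{l\le m}\frac{N_{\mathcal C}(q,\xi l)}l\le\sum_{i\in\mathcal C}\frac{\mathbf 1\{q_i\le\xi m\}}{\lceil q_i/\xi\rceil}.$$
Summation by parts shows that the right-hand side has $\nu$-mean at most $|\mathcal C|\,\xi c_m$.

We may therefore take $\xi=\alpha/(c_m\max(1,|\widehat{\mathcal H}|))$, capping the critical values at one. This is the Benjamini–Yekutieli procedure [2] with $|\widehat{\mathcal H}|$ in place of the factor $m$. Its FDR is at most $\Psi(\alpha,\lambda/\eta)/(1-\eta)$ under arbitrary dependence. With $\eta=\lambda^{1/3}$, this bound tends to $\alpha$ as $\lambda\to0$, uniformly in $m$.

In the same way, the Bonferroni threshold $\alpha/\max(1,|\widehat{\mathcal H}|)$, applied with a strict inequality, gives a FWER of at most $\Psi(\alpha,\lambda)$.

## 6 Discussion

### 6.1 Relation to closed testing

Admissible FDP procedures are closed tests [8], and our results do not contradict this. Step-down methods close a particular family of local tests, which must guard against any placement of the true nulls among the small $p$-values. Theorem 2.1 uses additional information: the true nulls set aside by the observed sample are unlikely to cover the certificate of an independent reference sample.

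The plug-in procedure pays for this with a small part of the level, so it is not a uniform improvement of a step-down method. Theorem 3.2 gives the exact amount that must be paid.

### 6.2 Conclusion

We have shown that, under arbitrary dependence, resampling procedures can be calibrated on an estimate of $\mathcal H_0$ that has only marginal coverage. The price does not depend on the number of hypotheses, and no search over subsets is needed.

Several questions remain outside these results. Assumption (Ref) is a form of subset pivotality, which we do not remove. Sharpness is proved for the $k$-FWER, but not for the FDR bound. The law used in Theorem 3.2 is artificial, and the price may be smaller in Gaussian models. Finally, Section 4 calibrates an envelope simultaneously over thresholds. It does not justify the pointwise critical values of the Romano–Wolf FDP heuristic, which are studied in [6], nor the Simes envelope for two-sided Gaussian tests, whose general validity is stated as open in [21]. The general framework of step-down calibration on which we have built goes back to [13, 20].
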